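\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathrsfs}

\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmn}{Theorem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\GR}{\mathscr{GR}_{V_{\F},0}}
\newcommand{\GRv}{\mathscr{GR}^{\mathbf{v}}_{V_{\F},0}}

\begin{document}

\title[Connectedness of the non-ordinary locus]
{A short proof of the connectedness of the non-ordinary locus
in moduli spaces of finite flat models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Imai's theorem, conjectured by Kisin,
that the non-ordinary finite flat models of a two-dimensional
mod $p$ local Galois representation, subject to a determinant condition,
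lie on one connected component of their moduli space.
The proof is a single induction on the relative position of two lattices.
It has no case distinction on the representation,
the residue field or the ramification index.
\end{abstract}

\maketitle

\section*{Introduction}
Fix an odd prime $p$, a finite extension $K$ of $\mathbb{Q}_p$,
and a finite field $\F$ of characteristic $p$.
To a continuous representation of $G_K$ on a two-dimensional
$\F$-vector space $V_{\F}$, Kisin \cite{Kis} attached a projective
$\F$-scheme $\GRv$. It parametrizes the finite flat models of $V_{\F}$
of Hodge type $\mathbf{v}=(1,\ldots,1)$, and its connected components
govern those of the generic fiber of a flat deformation ring.
The purpose of this paper is to give a simple proof of the following
theorem of Imai \cite[Theorem 2.4]{Ima1}.

\begin{thmn}
For every finite extension $\F'$ of $\F$, any two non-ordinary points
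$x_1,x_2\in\GRv(\F')$ belong to the same connected component of $\GRv$.
\end{thmn}

Kisin conjectured this statement and proved it when the residue field of $K$
is $\F_p$ \cite[(2.5)]{Kis}. Gee \cite{Gee} proved it for trivial $V_{\F}$.
The general proof in \cite{Ima1} quotes Kisin's case and, for small
ramification, a theorem of Raynaud \cite{Ray}. It then treats reducible
and irreducible $V_{\F}$ separately, the latter by a long computation
starting from a normal form of the associated $\phi$-module.
Imai later gave a proof that allows $p=2$ \cite{Ima2}.
Using the Bruhat--Tits tree, Hellmann treated arbitrary Hodge types,
first for residue field $\F_p$ \cite{Hel1}, and then for any $K$ and
absolutely irreducible $V_{\F}$ \cite{Hel2}. The latter proof also starts
from a normal form, which locates the fixed point of Frobenius in a product
of trees.

We use no information on the structure of $V_{\F}$.
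The two points are lattices $\fM$ and $\fN$ in one $\phi$-module,
and we choose a basis adapted to both by the theory of elementary divisors.
The $\phi$-stability of $\fN$ makes the matrices of $\phi$ on $\fM$
triangular modulo $u^p$ in every component where the lattices differ.
This is enough to move $\fM$ one step closer to $\fN$ along a projective line.

Several ingredients come from earlier work.
Joining points by chains of rational curves is Kisin's method.
The line in Lemma \ref{line} is that of \cite[Lemma 2.3]{Ima1} and
\cite[Lemma 3.7]{Hel1}; see also \cite[Lemma 2.4]{Gee}.
In Lemma \ref{key} we follow an obstruction around the cycle of
components until it forces ordinarity. This idea is taken from the
reducible case of \cite{Ima1}, which is the closest earlier argument.
The new points are that a basis adapted to the two lattices can replace
a $\phi$-stable line, and that the topological nilpotence of $\phi$ on $\fN$
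provides a component at which to start.
From the literature we need only the description of $\GRv$ as a
moduli space of lattices.

\subsection*{Notation}
We write $k$ for the residue field of $K$, $n=[k:\F_p]$, and $e\geq 1$ for
the absolute ramification index of $K$. A uniformizer of $K$ and a compatible
system of its $p$-power roots are fixed, and $K_{\infty}$ is the extension
of $K$ that they generate. For an $\F$-algebra $A$ we put
$\fS_A=k[[u]]\otimes_{\F_p}A$. Its Frobenius $\phi$ is the $p$-th power map
on $k[[u]]$ and the identity on $A$.
The $u$-adic valuation on $\F((u))$ is $v_u$, and $\langle f,g\rangle$
is the span of $f$ and $g$ over $\F[[u]]$, or over $\F[[u]]\otimes_{\F}A$
when we work with coefficients in $A$.

\section{Preliminaries}

We begin with the definition of the moduli space.
Let $M_{\F}$ be the \'etale $\phi$-module attached to
$V_{\F}(-1)|_{G_{K_\infty}}$. It is free of rank $2$ over $\fS_{\F}[1/u]$.
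A \emph{lattice} in $M_{\F}\otimes_{\F}A$ is a finite projective
$\fS_A$-submodule $\fM$ with $\fM[1/u]=M_{\F}\otimes_{\F}A$.
By \cite[(2.1)]{Kis}, there is a projective $\F$-scheme $\GR$ parametrizing
the lattices such that
\[
 u^e\fM\subset(1\otimes\phi)(\phi^*\fM)\subset\fM .
\]
Its closed subscheme $\GRv$ is defined in \cite[(2.4)]{Kis} by the identity
\begin{equation}\label{hodge}
 \det\nolimits_A\bigl(a\bigm|(1\otimes\phi)(\phi^*\fM)/u^e\fM\bigr)
 =N_{K/\mathbb{Q}_p}(a)
\end{equation}
of polynomial functions of $a\in\mathcal{O}_K$, where $\mathcal{O}_K$ acts
through $\mathcal{O}_K/p=k[u]/u^e$.
(In \cite{Ima1}, $\GRv$ is introduced as the closed fiber of Kisin's scheme
$\mathscr{GR}^{\mathbf{v},\mathrm{loc}}_{V_{\F},\xi}$.
For our $\mathbf{v}$ the two definitions agree by
\cite[Proposition 2.4.6]{Kis}.)

These schemes commute with finite extension of $\F$, and the image of a
connected set is connected. To prove the theorem we may therefore enlarge
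$\F$, and we assume from here on that $k$ embeds into $\F$.
Then $\fS_{\F}$ is a product of $n$ copies of $\F[[u]]$, which $\phi$
permutes cyclically. Accordingly
\[
 M_{\F}=\bigoplus_{i\in\Z/n\Z}M_i,\qquad
 \fM=\bigoplus_{i\in\Z/n\Z}\fM_i ,
\]
where each $M_i$ has dimension $2$ over $\F((u))$, and
$\phi:M_i\to M_{i+1}$ satisfies $\phi\bigl(c(u)z\bigr)=c(u^p)\phi(z)$.
The case $n=1$ is allowed throughout.

We call a lattice $\fM\subset M_{\F}$ \emph{admissible} if it is
$\phi$-stable and the determinant of $\phi:\fM_i\to\fM_{i+1}$,
computed in any bases, has valuation $e$ for every $i$.
Then $\GRv(\F)$ is the set of admissible lattices, and likewise over
finite extensions of $\F$ (cf.\ \cite[Lemma 2.5.1]{Kis} and
\cite[Lemma 2.2]{Gee}).
Indeed, $u$ acts nilpotently on the module in \eqref{hodge}, so over a field
\eqref{hodge} says that each of the $n$ components of this module has
dimension $e$. Equivalently, each component of
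$\fM/(1\otimes\phi)(\phi^*\fM)$ has dimension $e$, and a module of
dimension $e$ is automatically killed by $u^e$.

An admissible lattice $\fM$ is \emph{ordinary} if it has a $\phi$-stable
submodule $\mathfrak{L}$ such that $\mathfrak{L}$ and $\fM/\mathfrak{L}$
are free of rank one over $\fS_{\F}$, and $\phi$ is given by a unit on
$\mathfrak{L}$ and by $u^e$ times a unit on $\fM/\mathfrak{L}$.
In the language of \cite{Kis}, $\mathfrak{L}$ is multiplicative and
$\fM/\mathfrak{L}$ is \'etale.
The next two lemmas are standard, and we include their proofs.

\begin{lem}\label{nilpotent}
An admissible lattice $\fM$ is non-ordinary if and only if
$\phi^m(z)$ tends to $0$ in the $u$-adic topology for every $z\in\fM$.
\end{lem}

\begin{proof}
Since $\phi(u^r\fM)\subset u^{pr}\fM$, the second condition means that
$\phi$ is nilpotent on $\fM/u\fM$. This fails if $\fM$ is ordinary,
because $\phi$ is bijective on $\mathfrak{L}/u\mathfrak{L}$.

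Conversely, suppose that the $\F$-linear endomorphism $\phi^n$ of the plane
$\fM_i/u\fM_i$ is not nilpotent for some $i$. Its determinant is zero,
so its trace $\lambda\in\F$ is a nonzero eigenvalue.
Lift an eigenvector to $z\in\fM_i$. As $\lambda^{-1}\phi^n(z)-z\in u\fM_i$,
the sequence $(\lambda^{-1}\phi^n)^m(z)$ converges to an element
$w\equiv z \pmod{u\fM_i}$ with $\phi^n(w)=\lambda w$.
The elements $w,\phi(w),\ldots,\phi^{n-1}(w)$ are nonzero modulo $u$, and
there is one in each component. So they generate a $\phi$-stable direct
summand $\mathfrak{L}$ of rank one on which $\phi$ is given by a unit.
By admissibility, $\phi$ is given by $u^e$ times a unit on
$\fM/\mathfrak{L}$. Thus $\fM$ is ordinary.
\end{proof}

\begin{lem}\label{basis}
For admissible lattices $\fM$ and $\fN$, there are bases $f_i,g_i$ of $M_i$
and integers $a_i\geq 0$ such that
\[
 \fM_i=\langle f_i,g_i\rangle,\qquad
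 \fN_i=\langle u^{-a_i}f_i,u^{a_i}g_i\rangle
 \qquad\text{for all } i.
\]
\end{lem}

\begin{proof}
Write $\bigwedge^2\fN_i=u^{c_i}\bigwedge^2\fM_i$.
Comparing the determinants of $\phi$ on the two lattices gives
$c_{i+1}=pc_i$. Hence $c_i=p^nc_i$, and $c_i=0$.
So the exponents of the two elementary divisors of $\fN_i$ with respect to
$\fM_i$ have sum zero.
\end{proof}

\section{Main theorem}

Given an admissible lattice $\fM$, an index $j$ and a basis $f_j,g_j$ of
$\fM_j$, we define lattices $\fM^-\subset\fM'\subset\fM^+$ by
\[
 \fM^-_j=\langle f_j,ug_j\rangle,\qquad
 \fM'_j=\langle u^{-1}f_j,ug_j\rangle,\qquad
 \fM^+_j=\langle u^{-1}f_j,g_j\rangle,
\]
leaving the other components of $\fM$ unchanged.

\begin{lem}\label{line}
Suppose $\phi(\fM^+)\subset\fM^-$. Then $\fM'$ is admissible, and there is
a morphism $\mathbb{P}^1_{\F}\to\GRv$ whose values at $0$ and $\infty$ are
$\fM$ and $\fM'$. If $\fM$ is non-ordinary, then so is $\fM'$.
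\end{lem}

\begin{proof}
The quotient $\fM^+/\fM^-$ is a plane over $\F$ killed by $u$.
The inverse images in $\fM^+$ of its lines form a family of lattices over
$\mathbb{P}^1_{\F}$. Over the charts $\Spec\F[t]$ and $\Spec\F[t^{-1}]$,
the $j$-th component of the family is
\[
 \langle f_j,\ g_j+tu^{-1}f_j\rangle
 \quad\text{and}\quad
 \langle u^{-1}f_j+t^{-1}g_j,\ ug_j\rangle
\]
respectively. The family is $\phi$-stable, because it lies between $\fM^-$
and $\fM^+$. Both displayed bases have exterior product $f_j\wedge g_j$,
so the determinants of $\phi$ are the same as for $\fM$.
By Cramer's rule $u^e$ kills the cokernel of $1\otimes\phi$, and we obtain
a morphism $\mathbb{P}^1_{\F}\to\GR$. Every closed point gives an admissible
lattice and $\mathbb{P}^1_{\F}$ is reduced, so the morphism factors through
$\GRv$. The last assertion follows from Lemma \ref{nilpotent}, since
$\phi(\fM')\subset\fM$.
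\end{proof}

\begin{lem}\label{key}
Let $\fM\neq\fN$ be non-ordinary admissible lattices, and take $f_i$, $g_i$,
$a_i$ as in Lemma \ref{basis}. Then there is an index $j$ for which
$a_j\geq 1$ and $\phi(\fM^+)\subset\fM^-$.
\end{lem}

\begin{proof}
Write
\[
 \phi(f_i)=\alpha_if_{i+1}+\beta_ig_{i+1},\qquad
 \phi(g_i)=\gamma_if_{i+1}+\delta_ig_{i+1}
\]
with coefficients in $\F[[u]]$, so that
$v_u(\alpha_i\delta_i-\beta_i\gamma_i)=e$.
The elements $\phi(u^{-a_i}f_i)$ and $\phi(u^{a_i}g_i)$ lie in $\fN_{i+1}$.
Their coefficients of $g_{i+1}$ give
\begin{equation}\label{stable}
 v_u(\beta_i)\geq pa_i+a_{i+1},\qquad
 v_u(\delta_i)+pa_i\geq a_{i+1}.
\end{equation}
Put
\[
 J=\bigl\{\,i\bigm| a_i\geq 1 \text{ and } \phi(u^{-1}f_i)\in\fM\,\bigr\}.
\]
The second condition says that $u^p$ divides $\alpha_i$ and $\beta_i$.

First, we show that $J$ is not empty. Take an element of some component of
$\fN$ that is not in $\fM$. As $\fN$ is non-ordinary, its iterates under
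$\phi$ tend to $0$ by Lemma \ref{nilpotent}, so there is a last one outside
$\fM$. This is an element $w\in\fN_i\setminus\fM_i$, for some $i$, with
$\phi(w)\in\fM$. The shape of $\fN_i$ shows that $a_i\geq 1$ and
$u^{-1}f_i\in\F[[u]]w+\fM_i$. Hence $i\in J$. In particular $u^p$ divides
$\alpha_i\delta_i-\beta_i\gamma_i$, and so
\begin{equation}\label{ep}
 e\geq p.
\end{equation}

Next, we show that $u$ divides $\delta_{j-1}$ for some $j\in J$.
Suppose that $\delta_{j-1}$ is a unit for every $j\in J$.
For $j\in J$, the second inequality of \eqref{stable} gives
$pa_{j-1}\geq a_j\geq 1$. Thus $a_{j-1}\geq 1$, and the first inequality gives
$u^p\mid\beta_{j-1}$. By \eqref{ep} we have
\[
 \alpha_{j-1}\delta_{j-1}\equiv\beta_{j-1}\gamma_{j-1}\equiv 0
 \pmod{u^p},
\]
so $u^p\mid\alpha_{j-1}$, and $j-1\in J$.
It follows that $J=\Z/n\Z$. Therefore every $\beta_i$ is divisible by $u$
and every $\delta_i$ is a unit. But then the coefficient of $g_{i+m}$ in
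$\phi^m(g_i)$ is a unit for all $m$. This contradicts
Lemma \ref{nilpotent}, because $\fM$ is non-ordinary.

Finally, take $j\in J$ with $u\mid\delta_{j-1}$.
Since $a_j\geq 1$, we also have $u\mid\beta_{j-1}$ by \eqref{stable}.
These two divisibilities say that $\phi(\fM)\subset\fM^-$.
Moreover, $u^{-1}f_j\in\fN$ and $j\in J$, so
\[
 \phi(u^{-1}f_j)\in\fM\cap\fN\subset\fM^-.
\]
As $\fM$ and $u^{-1}f_j$ generate $\fM^+$, the lemma follows.
\end{proof}

\begin{thm}\label{main}
For every finite extension $\F'$ of $\F$, any two non-ordinary points
$x_1,x_2\in\GRv(\F')$ belong to the same connected component of $\GRv$.
\end{thm}

\begin{proof}
Enlarging $\F$, we may assume $\F'=\F$. Let $\fM$ and $\fN$ be the lattices
given by $x_1$ and $x_2$. In the notation of Lemma \ref{basis}, we argue by
induction on
\[
 d(\fM,\fN)=\dim_{\F}(\fM+\fN)/\fM=\sum_i a_i .
\]
If this number is zero, then $x_1=x_2$. Otherwise, choose $j$ as in
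Lemma \ref{key}. By Lemma \ref{line}, the lattice $\fM'$ is admissible and
non-ordinary, and a projective line in $\GRv$ joins it to $\fM$.
Replacing $f_j,g_j$ by $u^{-1}f_j,ug_j$ lowers $a_j$ by one, so
$d(\fM',\fN)=d(\fM,\fN)-1$. The induction hypothesis applies to $\fM'$ and
$\fN$, and the theorem is proved.
\end{proof}

\section{Application}

The comparison of a deformation ring with a Hecke ring in
\cite[Theorem 3.1]{Ima1} is obtained by inserting the statement of
Theorem \ref{main} into the proof of \cite[Theorem 3.4.11]{Kis}.
That deduction is unchanged, and we do not repeat it.
We record instead what the proof above gives beyond Theorem \ref{main}.
Here we allow $p=2$, in which case $\GRv$ means the moduli space of lattices
described in Section 1.

\begin{cor}
Let $p$ be any prime, and assume that $k$ embeds into $\F$.
\begin{enumerate}
\item
Any two non-ordinary points $\fM,\fN\in\GRv(\F)$ are joined in $\GRv$ by a
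chain of $\dim_{\F}(\fM+\fN)/\fM$ projective lines defined over $\F$.
\item
If $e\leq p-1$, then $\GRv(\F)$ has at most one non-ordinary point.
\end{enumerate}
\end{cor}

\begin{proof}
None of the four lemmas uses that $p$ is odd or requires a further extension
of $\F$. The induction in Theorem \ref{main} produces the chain in (1).
If there are two distinct non-ordinary points, then \eqref{ep} holds,
which proves (2).
\end{proof}

For $p=2$, the first assertion recovers the connectedness theorem of
\cite{Ima2}. For odd $p$, the second also follows from the results of
\cite[3.3]{Ray}.

\begin{thebibliography}{Ima2}

\bibitem[Gee]{Gee}
T.~Gee,
\emph{A modularity lifting theorem for weight two Hilbert modular forms},
Math.\ Res.\ Lett.\ \textbf{13} (2006), no.~5, 805--811.

\bibitem[Hel1]{Hel1}
E.~Hellmann,
\emph{On the structure of some moduli spaces of finite flat group schemes},
Mosc.\ Math.\ J.\ \textbf{9} (2009), 531--561; arXiv:0810.5277.

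\bibitem[Hel2]{Hel2}
E.~Hellmann,
\emph{Connectedness of Kisin varieties for $\mathrm{GL}_2$},
Adv.\ Math.\ \textbf{228} (2011), 219--240; arXiv:1008.3071.

\bibitem[Ima1]{Ima1}
N.~Imai,
\emph{On the connected components of moduli spaces of finite flat models},
Amer.\ J.\ Math.\ \textbf{132} (2010), 1189--1204; arXiv:0801.1948.
Numbered references are to the arXiv version.

\bibitem[Ima2]{Ima2}
N.~Imai,
\emph{On the connected components of moduli spaces of Kisin modules},
J.\ Algebra \textbf{349} (2012), 1--7.

\bibitem[Kis]{Kis}
M.~Kisin,
\emph{Moduli of finite flat group schemes, and modularity},
Ann.\ of Math.\ (2) \textbf{170} (2009), no.~3, 1085--1180.

\bibitem[Ray]{Ray}
M.~Raynaud,
\emph{Sch\'{e}mas en groupes de type $(p,\ldots,p)$},
Bull.\ Soc.\ Math.\ France \textbf{102} (1974), 241--280.

\end{thebibliography}
\end{document}
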